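\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Commutativity preservers of rings and group algebras]{Functional identities and commutativity preservers of rings and group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brešar's theorem on bijective commutativity preservers of zero Lie product determined Banach algebras is strengthened in two ways. First, it holds for additive maps between rings, with no norm and no zero Lie product assumption. Second, for a locally compact group $H$, all linear commutativity preservers from $C^*$-algebras and group algebras onto $L^1(H)$ are standard if and only if the von Neumann algebra of $H$ has no central summand of type $I_2$.
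\end{abstract}
\maketitle

\section{Introduction}

A map $\theta:A\to B$ between algebras \emph{preserves commutativity} if $[x,y]=0$ implies $[\theta(x),\theta(y)]=0$. In particular, such a map satisfies
\begin{equation}\label{weak}
[\theta(x^2),\theta(x)]=0\quad\text{for all }x\in A.
\end{equation}
Let $M(B)$ be the multiplier algebra of $B$. It equals $B$ if $B$ is unital, and it is the measure algebra $M(H)$ if $B=L^1(H)$. We call $\theta$ \emph{standard} if
\begin{equation}\label{std}
\theta(x)=\lambda\sigma(x)+\tau(x),
\end{equation}
where $\lambda$ is an invertible element of the center $Z(M(B))$, $\tau$ maps into $Z(M(B))$, and $\sigma:A\to M(B)$ is such that $e\sigma$ is a homomorphism and $(1-e)\sigma$ is an antihomomorphism for some idempotent $e\in Z(M(B))$.

Functional identities have been used to obtain this form for prime algebras \cite{B93,BL}, von Neumann algebras \cite{BM}, and semiprime rings \cite{BaM}. Our starting point is \cite[Theorem 5.3]{B}. It concerns a continuous linear bijection $\theta$ that preserves commutativity between $3$-free unital Banach algebras, the first of which is semiprime and zero Lie product determined (zLpd). The conclusion is that either $\theta$ maps a noncentral ideal into the center, or \eqref{std} holds with $\sigma$ bijective.

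The basic examples of zLpd algebras are $C^*$-algebras and group algebras. As noted in \cite[Section 2]{B}, too little was known about functional identities on group algebras to apply the theorem to them. Recently, Brešar, Escolano, Peralta, and Villena \cite{BEPV} proved that an additive surjection satisfying \eqref{weak} is standard if $A$ and $B$ are unital Banach algebras with no quotients isomorphic to $\C$ or $M_2(\C)$ and $B$ is semisimple. This excludes every group algebra, because of the augmentation character.

After the preliminaries of Section \ref{s2}, we show in Section \ref{s3} that \cite[Theorem 5.3]{B} is a theorem of ring theory. The zLpd assumption, the norms, continuity, and linearity can all be removed.

Section \ref{s4} provides the analytic tool needed for group algebras. Solving a functional identity in the primitive quotients of $L^1(H)$ produces a family of scalars, and we give a criterion for this family to come from a central measure. The proof uses averages of words over $H$. When the commutator subgroup is relatively compact, it also requires an $L^1$ inequality of Poincar\'e type.

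The main result is in Section \ref{s5}. Let $A$ be any $C^*$-algebra or group algebra, and let $H$ be a locally compact group whose von Neumann algebra $VN(H)$ has no central summand of type $I_2$. Then every linear surjection $A\to L^1(H)$ satisfying \eqref{weak} is standard. Units, continuity, and injectivity are not assumed, both algebras may have $\C$ and $M_2(\C)$ as quotients, and there is no exceptional alternative. We also prove that the condition on $H$ is necessary, so the question is settled for every locally compact group.

\section{Functional identities preliminaries}\label{s2}

All rings in this paper are algebras over $\Q$. We write $x\circ y=\frac12(xy+yx)$ and
$$(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)=\tfrac14[y,[x,z]].$$
Let $Q$ be a unital ring with center $Z$, and let $\equiv$ denote congruence modulo $Z$. Given $R\subseteq Q$, consider an expression
$$\sum_{i\in I}E_ix_i+\sum_{j\in J}x_jE'_j\qquad(x_1,\dots,x_n\in R),$$
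where $E_k$ and $E'_k$ are $Q$-valued functions not depending on $x_k$. Suppose that it is identically zero and $|I|,|J|\le3$, or that it is always central and $|I|,|J|\le2$. The set $R$ is a \emph{$3$-free subset} of $Q$ if this always implies
$$E_i=\sum_{j\in J\setminus\{i\}}x_jp_{ij}+\lambda_i,\qquad E'_j=-\sum_{i\in I\setminus\{j\}}p_{ij}x_i-\lambda_j.$$
Here $p_{ij}$ does not depend on $x_i,x_j$, while $\lambda_k$ is central, does not depend on $x_k$, and is zero unless $k\in I\cap J$. A unital ring is \emph{$3$-free} if it is a $3$-free subset of itself.

Let $\theta:A\to Q$ be an additive map with $3$-free range. The same conclusions then hold for functions on $A$, with the factors $x_k$ replaced by $\theta(x_k)$ \cite[Theorem 4.3]{BCM}. We use the following consequences; see \cite[Lemmas 4.4 and 4.6, Theorem 4.13, Corollary 4.15]{BCM}.
\begin{enumerate}
\item[(F1)] If $\alpha_1,\alpha_2\in Z$, $\beta_1,\beta_2:A\to Z$, and
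\begin{equation}\label{qp}
\alpha_1\theta(x)\theta(y)+\alpha_2\theta(y)\theta(x)+\beta_1(x)\theta(y)+\beta_2(y)\theta(x)
\end{equation}
is always central, then $\alpha_i=0$ and $\beta_i=0$.
\item[(F2)] If $g:A\to Q$ is additive and $[g(x),\theta(x)]\equiv0$, then $g(x)\equiv\alpha\theta(x)$ for some $\alpha\in Z$.
\item[(F3)] If $q:A^2\to Q$ is biadditive and
$$[q(x,y),\theta(z)]+[q(y,z),\theta(x)]+[q(z,x),\theta(y)]=0,$$
then $q$ is congruent to an expression \eqref{qp} with additive $\beta_i$. This applies in particular if $q$ is symmetric and $[q(x,x),\theta(x)]=0$.
\end{enumerate}

Call a prime ideal $P$ of a ring $A$ \emph{good} if $A/P$ does not satisfy all polynomial identities of $M_2(\Q)$. In that case, every identity of $A/P$ is an identity of $M_3(\Q)$ by Posner's theorem, and $A/P$ is a $3$-free subset of its maximal left ring of quotients $Q_{ml}(A/P)$ \cite[Theorem 5.11]{BCM}. The polynomial
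$$F(x,y)=[[x^2,y],[x,y]]=[x,[x,y]^2]$$
is an identity of $M_2(\Q)$ but not of $M_3(\Q)$. Hence $P$ is good exactly when $F(A)\not\subseteq P$.

We also use two results of Herstein \cite[Chapters 1 and 3]{H}. A Jordan ideal $N$ contains the ideal generated by the squares of its elements, and this ideal is nonzero if $N\ne0$ and the ring is semiprime. A Jordan homomorphism onto a prime ring is a homomorphism or an antihomomorphism.

\begin{lemma}\label{lalpha}
Let $\theta:A\to Q$ be additive with $3$-free range. If $\alpha:A^2\to Z$ is symmetric and biadditive and $\alpha(x,x)\theta(x)\equiv0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Fix $z$ and linearize $[\alpha(x,x)\theta(z),\theta(x)]=0$ in $x$. By $3$-freeness,
$$\alpha(x,y)\theta(z)\equiv\theta(x)p(y,z)+\theta(y)p'(x,z)$$
for some maps $p,p'$. Regarding $z$ as a variable again, we obtain $\alpha(x,y)=\theta(x)r(y)+\theta(y)r'(x)$. The left side is central, so $r=r'=0$.
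\end{proof}

\begin{lemma}\label{lgood}
The good prime ideals of a $3$-free semiprime ring $A$ have zero intersection.
\end{lemma}

\begin{proof}
Suppose their intersection $I$ is nonzero. By (F1), $I$ is not central, so $[I,A]\not\subseteq P$ for some prime $P$. Then $A/P$ is an order in a quaternion algebra. Hence there are $a_1,a_2,b\in I$ such that, with $a=[a_1,a_2]$, the element $z=[a,b]^2$ is nonzero. Put $t(x)=2[x\circ a,b]\circ[a,b]$. For $2\times2$ matrices, $z$ is scalar and $t(x)=\operatorname{tr}(x)z$. Thus $z$, $t(x)$, and $zx^2-t(x)x$ are central modulo every prime that is not good. They lie in every good prime, so they are central in $A$. This contradicts (F1).
\end{proof}

The next computation is familiar when $Z$ is a field; see \cite{BL} and \cite[Section 7.1]{BCM}. We need it in the presence of zero divisors.

\begin{lemma}\label{lcore}
Let $A$ be a unital ring, and let $\theta:A\to Q$ be an additive map with $3$-free range that satisfies \eqref{weak} and $\theta(1)\in Z$. There are $c\in Z$ and an additive map $\mu:A\to Z$ such that, with $\sigma=c\theta+\mu$,
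\begin{equation}\label{c1}
\theta(x\circ y)\equiv\sigma(x)\circ\theta(y)+\mu(y)\theta(x).
\end{equation}
We have $\sigma(1)=1$, the map $\eps(x,y)=\sigma(x\circ y)-\sigma(x)\circ\sigma(y)$ takes values in $Z$, and
\begin{gather}
\theta((x,y,z))\equiv c^2(\theta(x),\theta(y),\theta(z))+\eps(x,y)\theta(z)-\eps(y,z)\theta(x),\label{c2}\\
\eps(x,y)\theta(x^2)\equiv\eps(x^2,y)\theta(x).\label{c3}
\end{gather}
Let $\fa$ be the annihilator of $c$ in $Z$, and $\fb$ the annihilator of $\fa$ in $Z$. Modulo $\fb$,
\begin{equation}\label{c4}
\begin{split}
\mu(x\circ y)&=\mu(x)\mu(y)+\eps(x,y),\\
\eps(x\circ z,y)&=\mu(x)\eps(z,y)+\mu(z)\eps(x,y).
\end{split}
\end{equation}
If $\theta$ is a linear map between complex algebras, then so is $\mu$.
\end{lemma}

\begin{proof}
Formula \eqref{c1} is (F3) for $q(x,y)=\theta(x\circ y)$. Together with (F1), it gives $\sigma(1)=1$ and the last assertion. Multiplying it by $c$ shows that $\eps$ is central. Applying it twice, we see that $\theta((x\circ y)\circ z)$ is congruent to
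$$c^2(\theta(x)\circ\theta(y))\circ\theta(z)+\eps(x,y)\theta(z)$$
plus an expression symmetric in $x,y,z$. This proves \eqref{c2}, and $z=x^2$ gives \eqref{c3}.

For $a\in\fa$ we have $a\sigma=a\mu$, which gives the first formula in \eqref{c4}. Multiplying \eqref{c3} by $a$ yields
$a\big(2\mu(x)\eps(x,y)-\eps(x^2,y)\big)\theta(x)\equiv0$,
so the second formula follows from Lemma \ref{lalpha}.
\end{proof}

\section{Commutativity preserving bijective additive maps}\label{s3}

In \cite{B}, the zLpd property is used to obtain a formula for $\theta(xy)$. We work with the Jordan product instead and recover the associative product at the end. Examples 5.1 and 5.2 of \cite{B} explain why alternative (a) and a freeness assumption are needed.

\begin{theorem}\label{tring}
Let $A$ and $B$ be $3$-free unital $\Q$-algebras, with $A$ semiprime. For every additive bijection $\theta:A\to B$ that preserves commutativity, one of the following holds:
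\begin{enumerate}
\item[\rm(a)] $\theta(J)\subseteq Z(B)$ for some noncentral ideal $J$ of $A$.
\item[\rm(b)] $\theta$ has the form \eqref{std}, where $\sigma:A\to B$ is the direct sum of a ring isomorphism and a ring antiisomorphism.
\end{enumerate}
In case {\rm(b)}, if $\theta$ is a continuous linear map between Banach algebras, then so are $\sigma$ and $\tau$.
\end{theorem}

\begin{proof}
Put $Z=Z(B)$. Since $\theta$ is onto, $\theta(Z(A))\subseteq Z$. We use the notation of Lemma \ref{lcore}. Linearizing \eqref{c3} gives
\begin{equation}\label{r1}
\eps(w,y)\theta(x^2)+2\eps(x,y)\theta(x\circ w)\equiv2\eps(x\circ w,y)\theta(x)+\eps(x^2,y)\theta(w).
\end{equation}
Let $W=\theta^{-1}(\fa B+Z)$ and $w\in W$. Then $\sigma(w)\in Z$, $\fb\theta(w)\subseteq Z$, and $\theta(w\circ x)\equiv\sigma(w)\theta(x)+\mu(x)\theta(w)$. Insert this in \eqref{r1}. The terms containing $\theta(w)$ cancel modulo $Z$ by \eqref{c4}, so (F1) gives
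\begin{equation}\label{r2}
\eps(w,y)\in\fa,\qquad \eps(w\circ x,y)=\sigma(w)\eps(x,y)+\mu(x)\eps(w,y).
\end{equation}
Now \eqref{c3} with $y=w$ and Lemma \ref{lalpha} give
\begin{equation}\label{r3}
\eps(x\circ z,w)=\mu(x)\eps(z,w)+\mu(z)\eps(x,w).
\end{equation}
By \eqref{c1} and \eqref{r2},
$$N=\{n\in A:\theta(n)\in Z,\ \sigma(n)=0,\ \eps(n,A)=0\}$$
is a Jordan ideal. If $N\ne0$, it contains a nonzero ideal, which is noncentral by (F1), and (a) holds. From now on, assume that $N=0$.

\smallskip
\emph{Step 1: $W\subseteq Z(A)$.} By \eqref{c4}, \eqref{r2}, and \eqref{r3},
$$I=\{x\in A:\mu(x)\in\fb,\ \eps(x,A)\subseteq\fb,\ \eps(x,W)=0\}$$
is a Jordan ideal. For $t=(x,y,z)$, formulas \eqref{c4} show that, modulo $\fb$,
$$\mu(t)=0,\qquad\eps(t,\cdot)=\eps(x,y)\eps(z,\cdot)-\eps(y,z)\eps(x,\cdot),\qquad\eps(t^2,\cdot)=0.$$
Hence $g=(u,t^2,v)$ satisfies $\mu(g)\in\fb$ and $\eps(g,A)\subseteq\fb$, and so $g^2\in I$. Thus $I$ contains the ideal $I_1$ generated by all elements $g^4$. The polynomial $g^4$ is not an identity of $M_3(\Q)$: take $t=e_{11}-e_{22}$ and $[u,v]=e_{13}+e_{31}$. Therefore no good prime contains $I_1$, and $I_1$ has zero annihilator by Lemma \ref{lgood}.

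Let $w\in W$, $x,y\in I$, and $n=(x,w,y)$. By \eqref{c2}, $\theta(n)\in Z$, so $n\in W$. By \eqref{r2}, $\sigma((x\circ w)\circ y)=\sigma(w)\sigma(x\circ y)$. This is symmetric in $x,y$, so $\sigma(n)=0$. It now follows from \eqref{c1} and \eqref{r2} that $n\circ I\subseteq N=0$. Thus $n$ both commutes and anticommutes with $I_1^2$, whence $n=0$.

We have shown that $w$ commutes with $[I_1,I_1]$. From $[x,xy]=x[x,y]$ we get $[w,x][x,y]=0$ for $x,y\in I_1$. Replacing $y$ by $yw$ gives $[w,x]I_1[w,x]=0$. Hence $w$ commutes with $I_1$ and is central.

\smallskip
\emph{Step 2: $\sigma$ maps $Z(A)$ isomorphically onto $Z$.} By Step 1, $\fa B\subseteq Z$. Hence $\fa=0$, $\theta^{-1}(Z)=Z(A)$, and $\eps(Z(A),A)=0$. In particular,
\begin{equation}\label{r4}
\theta(zx)\equiv\sigma(z)\theta(x),\qquad\sigma(zx)=\sigma(z)\sigma(x)\qquad(z\in Z(A)).
\end{equation}
Since $N=0$, $\sigma$ is injective on $Z(A)$.

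Fix $\zeta\in Z$ and write $x'=\theta^{-1}(\zeta\theta(x))$. For arbitrary $w\in A$, subtract $\zeta$ times \eqref{r1} from the same relation for $w'$. By \eqref{c1}, the result has the form
$$\big(\eps(w',y)-\zeta\eps(w,y)\big)c\,\theta(x)^2+\beta(x)\theta(x)\equiv0$$
with $\beta:A\to Z$ additive. Since $\fa=0$, (F1) gives $\eps(w',y)=\zeta\eps(w,y)$. Now \eqref{c2} shows that $[y,[x,x']]\in Z(A)$ for all $y$, and so $[x,x']\in Z(A)$ by freeness. By (F2), there is $z\in Z(A)$ with $x'-zx\in Z(A)$ for all $x$. Then $\zeta=\sigma(z)$ by \eqref{r4} and (F1).

\smallskip
\emph{Step 3: $\sigma$ is a Jordan isomorphism.} Fix $y$ and define $d(x)\in Z(A)$ by $\sigma(d(x))=\eps(x,y)$. By \eqref{c3} and \eqref{r4}, $d(x)x^2-d(x^2)x$ is central, so $d(x)F(x,a)=0$ for all $x,a$. Let $P$ be a good prime and choose $F(x_1,a)\notin P$. If $d(x_0)\notin P$, then for a suitable rational $s$ and $x=x_0+sx_1$, neither $d(x)$ nor $F(x,a)$ lies in $P$. This is impossible. Hence $d=0$ by Lemma \ref{lgood}, that is, $\eps=0$.

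Write $c=\sigma(z_0)$ and $\mu(x)=\sigma(\mu_0(x))$ with $z_0,\mu_0(x)\in Z(A)$, and put $q(x)=\theta^{-1}(\theta(x)^2)$. By \eqref{c1} and \eqref{r4},
\begin{equation}\label{r5}
x^2-z_0q(x)-2\mu_0(x)x\in Z(A).
\end{equation}
Thus $F(A)\subseteq z_0A$, so $z_0$ lies in no good prime and is not a zero divisor. Now \eqref{r5} gives $[q(x),x]=0$. By (F3), $q(x)$ equals $\omega x^2+\beta(x)x$ modulo $Z(A)$, with central coefficients. Inserting this in \eqref{r5} and using (F1), we get $z_0\omega=1$. Hence $c$ is invertible, and \eqref{std} holds with $\lambda=c^{-1}$ and $\tau=-\lambda\mu$.

If $\sigma(x)=0$, then $\theta(x)\in Z$, so $x\in Z(A)$ and $x=0$. Since $\theta(x)=\sigma(\omega x-\omega\mu_0(x))$, the map $\sigma$ is also onto.

\smallskip
\emph{Step 4: $\sigma$ splits.} By Herstein's theorem, modulo each prime of $A$ the product $x\cdot y=\sigma^{-1}(\sigma(x)\sigma(y))$ is identically $xy$ or identically $yx$. It therefore satisfies the identity in (F3), and so
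$$x\cdot y=e_1xy+e_2yx+\beta_1(x)y+\beta_2(y)x+\nu(x,y)$$
with coefficients in $Z(A)$. Modulo each good prime, (F1) shows that $\{e_1,e_2\}=\{0,1\}$ and that the other coefficients vanish. By Lemma \ref{lgood}, $e_1$ is an idempotent and $x\cdot y=e_1xy+(1-e_1)yx$. This proves (b).

Finally, let $\theta$ be continuous and linear. If $x_n\to0$ and $\mu(x_n)\to\zeta$, then \eqref{c1} gives $\zeta B\subseteq Z$, so $\zeta=0$. Thus $\mu$ has closed graph, and the last assertion follows.
\end{proof}

\section{Central multipliers of group algebras}\label{s4}

For a semisimple complex Banach algebra $B$, let $\Omega$ be the set of its good primitive ideals. These are the primitive ideals $P$ with $B/P\not\cong\C,M_2(\C)$. The center of $Q_{ml}(B/P)$ is $\C$; see \cite[Remark 2.2]{BEPV}. If $\bigcap\Omega=0$, we embed $B$ in $\prod_{P\in\Omega}Q_{ml}(B/P)$, whose center is $\cC=\C^\Omega$. Then $B\cap\cC=Z(B)$. Put
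$$\Gamma(B)=\{z\in\cC:zB\subseteq B\}.$$
By the closed graph theorem, $\Gamma(B)$ is a commutative Banach algebra of bounded operators on $B$.

Let $H$ be a locally compact group and $K$ the closure of its commutator subgroup. We regard $H$ and $M(H)$ as subsets of $\M=VN(H)$, and write convolution as a product. For finite $n$, let $p_n$ be the central projection onto the type $I_n$ part of $\M$. Then $p_1$ is the projection onto the $K$-fixed vectors. So it is the normalized Haar measure of $K$ if $K$ is compact, and zero otherwise. The aim of this section is the following result.

\begin{theorem}\label{tmult}
Suppose that $p_2=0$, and let $B=(1-p_1)L^1(H)$. Then $\bigcap\Omega=0$, and every $z\in\cC$ with $zF(B)\subseteq B$ belongs to $\Gamma(B)$.
\end{theorem}

We begin with a version of the Frobenius formula for averages of commutators, valid for all locally compact groups. Put
$$\kappa=\sum_{n\ge1}n^{-2}p_n,\qquad t_s(x)=(x_1\cdots x_k)^{-1}x_{s(1)}\cdots x_{s(k)}\quad(x\in H^k,\ s\in S_k).$$

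\begin{lemma}\label{lmean}
There are integers $0\le\gamma(s)\le k/2$, independent of $H$ and zero only for $s=\mathrm{id}$, such that $(\kappa^{\gamma(s)})_{s\in S_k}$ lies in the weak$^*$ closed convex hull of $\{(t_s(x))_{s\in S_k}:x\in H^k\}$ in $M(H)^{S_k}$. In particular, $\kappa$ is a positive measure.
\end{lemma}

\begin{proof}
Write $\M=\M_f\oplus\M_\infty$ with $\M_f$ finite and $\M_\infty$ properly infinite. We first choose a net of probability densities $\rho_\alpha\in C_c(H)$ such that, for $a\in L^1(H)$,
\begin{equation}\label{inf}
a_\alpha=\int x^{-1}ax\,\rho_\alpha(x)\,dx\longrightarrow0\quad\text{$\sigma$-weakly on }\M_\infty.
\end{equation}
It suffices to check this for $a\in C_c(H)$.

If $H$ is not unimodular, let the modular function tend to infinity on the supports of the $\rho_\alpha$. Then $\|a_\alpha\|_2\to0$, so $a_\alpha\to0$ $\sigma$-weakly on all of $\M$. Consequently, $\M$ has no normal tracial state, and $\M_f=0$.

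If $H$ is unimodular, the Alaoglu--Birkhoff ergodic theorem allows us to choose $\rho_\alpha$ converging strongly, in every continuous unitary representation, to the projection onto the invariant vectors. Then $a_\alpha$ converges weakly in $L^2(H)$ to a conjugation invariant function. As an element of $\M$, this function is central and square integrable for the Plancherel trace. It therefore vanishes on $\M_\infty$.

Now integrate $t_s(x)$ against $\rho_{\alpha_1}(x_1)\cdots\rho_{\alpha_k}(x_k)$ and take successive $\sigma$-weak limits in $\alpha_1,\dots,\alpha_k$. The weak$^*$ and $\sigma$-weak topologies agree on the unit ball of $M(H)$, which is compact. So it suffices to show that the result is $\kappa^{\gamma(s)}$.

Consider $\M_\infty$ first. Let $s\ne\mathrm{id}$, and let $j$ be the first index moved by $s$. Then $t_s=ux_j^{-1}ax_jv$, where $u,a,v$ are words in $x_{j+1},\dots,x_k$, and $a$ is a nonempty product of distinct variables. Given vectors $\xi,\eta$, partition the compact range of these variables into finitely many Borel sets on which $v\xi$ and $u^{-1}\eta$ are almost constant. On each of these sets, the distribution of $a$ is absolutely continuous. By \eqref{inf}, the limit in $\alpha_j$ is zero.

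On $\M_f$, we may cut by a central projection and assume that there is a faithful normal tracial state $\operatorname{tr}$. Let $E$ be the center-valued trace, and let $\mathbb E_x$ denote the limit of the averages against $\rho_\alpha$. We claim that
\begin{equation}\label{rules}
\mathbb E_x\,x^{\pm1}ax^{\mp1}=E(a),\qquad\mathbb E_x\,E(x^{\pm1}a)x^{\mp1}=\kappa a\qquad(a\in\M_f).
\end{equation}
The first formula is the ergodic theorem in $L^2(\M_f,\operatorname{tr})$.

For the second, note that $x\mapsto\operatorname{tr}(E(xa)x^{-1}b)$ is a coefficient of the diagonal representation on $\M_f\otimes\overline{\M_f}$, with the semi-inner product $\langle a\otimes\bar b,a'\otimes\bar{b'}\rangle=\operatorname{tr}(E(a'^*a)E(b^*b'))$. Hence $T(a)=\mathbb E_xE(xa)x^{-1}$ exists, and the mean is unchanged when $x$ is translated on either side. This gives $T(g)=gT(1)=T(1)g$ for $g\in H$. Since $T$ is contractive for the $2$-norm, $T(1)$ is central and $T(a)=T(1)a$. Thus
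$$T(1)E(aa^*)=\mathbb E_x|E(xa)|^2.$$
Let $e_{ij}$ be $n\times n$ matrix units such that $p=\sum_ie_{ii}$ is central. Bessel's inequality gives $n\sum_{i,j}|E(xe_{ij})|^2\le p$, with equality if $p=p_n$. So $0\le n^2T(1)p\le p$, with equality on the right if $p=p_n$. On the type $II_1$ part, every $n$ is available. Hence $T(1)=\kappa$. Taking adjoints completes the proof of \eqref{rules}.

Consider an expression $\kappa^jE(w_1)\cdots E(w_l)w_0$ in which every remaining variable occurs once and its inverse occurs once. Average it over a variable $x$ using \eqref{rules}. If $x$ and $x^{-1}$ lie in the same word, we obtain an expression of the same kind with $l$ increased by one. Otherwise, two words merge, $l$ decreases by one, and $j$ increases by one. These limits commute with integration over the other variables: the expressions are equicontinuous in those variables for the $2$-norm, so convergence is uniform on compact sets.

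Starting from $t_s$, we end after $k$ steps with $\kappa^j$, where $2j+l=k$. Put $\gamma(s)=j$. If $\gamma(s)=0$, take $H=U(2)$. The unitary matrices $t_s(x)$ then average to the identity, so $t_s=1$ identically and $s=\mathrm{id}$. The last assertion is the case $k=2$.
\end{proof}

If $\kappa\ne0$, the regular representation weakly contains a finite-dimensional representation, so $H$ is amenable. Since $\kappa$ is a positive measure, it follows that in all cases
\begin{equation}\label{norm}
\|\kappa\|_{M(H)}=\|\kappa\|_{\M}.
\end{equation}

Let $f=\sum_{s\in S_5}a_sx_{s(1)}\cdots x_{s(5)}$ be the complete linearization of $F$, with the variables numbered and $f$ scaled so that $a_{\mathrm{id}}=1$. The polynomial $r(X)=\sum_sa_sX^{\gamma(s)}$ has degree at most $2$, and $r(0)=1$. Applying Lemma \ref{lmean} to the trivial and defining representations of $U(2)$, we get $r(1)=r(1/4)=0$. Therefore
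\begin{equation}\label{rk}
r(\kappa)=(1-\kappa)(1-4\kappa)\in\overline{\operatorname{conv}}^{\,w^*}\{f_x:x\in H^5\},
\end{equation}
where $f_x=(x_1\cdots x_5)^{-1}f(x)=\sum_sa_st_s(x)$.

If $p_1=p_2=0$, then $r(\kappa)$ is invertible in $M(H)$ by \eqref{norm}. The next two lemmas replace this fact when $p_1\ne0$. In both, \emph{we assume that $K$ is compact and $p_2=0$}. Then $\kappa$ is a symmetric central probability measure on $K$. The restriction to $K$ of the regular representation of $H$ is a multiple of that of $K$. So the spectrum of $\kappa-p_1$ on $L^2(K)$ lies in $\Sigma=\{0\}\cup\{n^{-2}:n\ge3\}$.

Part (a) below is a known type of interpolation argument; compare \cite{S}. The point of (b) is that its constant does not depend on $q$.

\begin{lemma}\label{lsmall}
Let $1<q<\infty$.
\begin{enumerate}
\item[\rm(a)] The spectrum of $\kappa-p_1$ on $L^q(K)$ lies in $\Sigma$.
\item[\rm(b)] If $(w_i)$ is bounded in $L^q(K)$ and tends to zero in measure, then $\limsup\|\kappa w_i\|_q\le\frac19\limsup\|w_i\|_q$.
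\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $T=\kappa-p_1$. The operator $T^k\prod_{n=3}^N(T-n^{-2})$ has norm at most $N^{-2k}$ on $L^2$. Since $T^k=\kappa^k-p_1$, its norms on $L^1$ and $L^\infty$ are bounded independently of $k$. By the Riesz--Thorin theorem, its norm on $L^q$ is at most $C_NN^{-2k\vartheta}$, where $\vartheta>0$ depends only on $q$. A spectral value outside $\Sigma$ would thus have modulus at most $N^{-2\vartheta}$ for every $N$, which is impossible.

(b) We may work with real functions. Let $L_q$ be the ultrapower of $L^q(K)$ along an arbitrary free ultrafilter on $\mathbb N$. It is an abstract $L^q$-space with dual $L_{q'}$, where $1/q+1/q'=1$ \cite{Hei}. The group $\mathbf K=K^{\mathbb N}$ acts on it by left translations. We have $\langle\kappa v,w\rangle\le\sup_{g\in\mathbf K}\langle gv,w\rangle$. So, by the Hahn--Banach theorem, every closed $\mathbf K$-invariant subspace is $\kappa$-invariant.

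Let $V_q\subseteq L_q$ be the band of sequences tending to zero in measure, or equivalently in $L^1$. We must show that $\|\kappa|_{V_q}\|\le1/9$. Since $p_1$ vanishes on $V_q$, the spectral radius of $\kappa|_{V_q}$ is at most $1/9$ by (a).

The Mazur map $\xi\mapsto\xi_q=\operatorname{sgn}(\xi)|\xi|^{2/q}$ is a $\mathbf K$-equivariant homeomorphism and order isomorphism of $V_2$ onto $V_q$. It carries closed sublattices to closed sublattices, because these are stable under continuous positively homogeneous functions of two variables.

Let $I\ne0$ be an invariant band of $V_2$. The self-adjoint operator $\kappa|_I$ has spectrum in $\Sigma$, so its norm is an eigenvalue. The corresponding eigenspace is invariant, and it is a sublattice since $\langle\kappa|v|,|v|\rangle\ge\langle\kappa v,v\rangle$. By Zorn's lemma, $V_2$ is therefore generated as a band by pairwise disjoint invariant closed sublattices on each of which $\kappa$ is a scalar.

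Let $U$ be one of them and $U_q$ its image in $V_q$, so that $\kappa U_q\subseteq U_q$. For disjoint $v,w\ge0$ in $U$, we have $\langle\kappa v,w\rangle=0$. If $q\le2$, H\"older's inequality gives
$$\langle\kappa v_q,w_{q'}\rangle\le\langle\kappa v,w\rangle^{2/q'}\|v\|_2^{2-4/q'}=0,$$
and the case $q\ge2$ is symmetric. Thus $\kappa v_q$ is disjoint from $w_q$. It follows that $\kappa$ commutes with the band projections of $U_q$.

Let $0\le\xi\in U$ and $\beta>1/9$, and let $\eta$ be the projection of $\xi_q$ onto the band generated by $(\kappa\xi_q-\beta\xi_q)^+$. Then $\kappa\eta-\beta\eta=(\kappa\xi_q-\beta\xi_q)^+\ge0$, so $\kappa^k\eta\ge\beta^k\eta\ge0$ for all $k$. The bound on the spectral radius forces $\eta=0$. Hence
\begin{equation}\label{schur}
\kappa\xi_q\le\tfrac19\xi_q\quad\text{and, likewise,}\quad\kappa\xi_{q'}\le\tfrac19\xi_{q'}.
\end{equation}

By disjointness, \eqref{schur} also holds for finite sums $\xi$ of positive elements of our sublattices. The elements $v$ such that $|v|\le\xi_q$ for some such $\xi$ are dense in $V_q$. For them we use Schur's test. With $w=|v|^q\xi_q^{1-q}$, H\"older's inequality and \eqref{schur} give
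$$\|\kappa v\|_q^q\le\langle\kappa w,(\kappa\xi_q)^{q-1}\rangle\le9^{1-q}\langle w,\kappa\xi_{q'}\rangle\le9^{-q}\|v\|_q^q.\qedhere$$
\end{proof}

The gain of integrability in the second half of the next proof is in the spirit of \cite{R} and \cite{BE}.

\begin{lemma}\label{lineq}
There is a constant $C$ such that $\|u\|_1\le C\sup_{x\in H^5}\|f_xu\|_1$ for all $u\in(1-p_1)L^1(H)$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the closure of $\{(t_s(x))_s:x\in H^5\}$ in $K^{S_5}$, and put $D_t=\sum_sa_st_s$ for $t\in\mathcal T$. By \eqref{rk}, $r(\kappa)=\int D_t\,d\nu(t)$ for a probability measure $\nu$ on $\mathcal T$. For $u\in L^1(K)$, set
$$N(u)=\int\|D_tu\|_1\,d\nu(t).$$
It suffices to prove that $\|u\|_1\le CN(u)$ whenever $u\in L^1(K)$ has mean zero. Indeed, for $u\in(1-p_1)L^1(H)$ we can then apply this to $k\mapsto u(kh)$ and integrate over $h\in H$.

Let $0<\epsilon\le1/2$, and let $\psi:(0,\infty)\to(0,\infty)$ be such that $\log\psi(y)$ is an $\epsilon$-Lipschitz function of $\log y$. For $|\zeta|=\delta R$ with $0<\delta\le1$,
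$$|\zeta\psi(|\zeta|)-\zeta\psi(R)|\le(\delta^{1-\epsilon}-\delta)R\psi(R)\le\epsilon R\psi(R).$$
Put $a=\sum_s|a_s|$. For $v=u\psi(|u|)$ and $R=\max_s|t_su|$, we obtain the pointwise bound
\begin{equation}\label{point}
|D_tv|\le\psi(R)|D_tu|+a\epsilon\sum_{s\in S_5}|t_sv|.
\end{equation}
Products containing $\psi(0)$ are understood to be zero.

We claim that, for some $0<\eta<1$,
\begin{equation}\label{rev}
N(u)\le\eta\|u\|_1\quad\Longrightarrow\quad\eta\|u\|_1\le\Big(\int_K|u|^{1/2}\Big)^2.
\end{equation}
Otherwise, there are $u_i$ with $\|u_i\|_1=1$, $N(u_i)\to0$, and $u_i\to0$ in measure. Take $\epsilon=1/(360a)$, $\psi(y)=y^{-\epsilon}$, and $q=1/(1-\epsilon)$. The functions $v_i=u_i\psi(|u_i|)$ have norm one in $L^q$ and tend to zero in measure. Since $|D_tu_i|\le aR$, we have $\psi(R)|D_tu_i|\le a^\epsilon|D_tu_i|^{1/q}$. So \eqref{point} gives
$$\|r(\kappa)v_i\|_q\le a^\epsilon N(u_i)^{1/q}+\tfrac13.$$
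But Lemma \ref{lsmall}(b), applied to $v_i$ and $\kappa v_i$, gives
$$\liminf\|r(\kappa)v_i\|_q\ge1-\tfrac59-\tfrac4{81}>\tfrac13.$$
This proves \eqref{rev}.

Suppose now that the $u_i$ have mean zero, $\|u_i\|_1=1$, and $N(u_i)\to0$. Take $\epsilon=\eta/(240a)$, and choose $1\le M_i\to\infty$ with $M_i^\epsilon N(u_i)\to0$. Put
$$v_i=u_i\min\{\max\{|u_i|,1\},M_i\}^\epsilon.$$
Then $\|v_i\|_1\ge1$, and \eqref{point} gives $N(v_i)\le M_i^\epsilon N(u_i)+\frac\eta2\|v_i\|_1$. Since $|v_i|^{1/2}\le1+|u_i|$, it follows from \eqref{rev} that $\|v_i\|_1\le4/\eta$ for large $i$.

Consequently, the functions $u_i'=u_i1_{\{|u_i|\le M_i\}}$ are bounded in $L^{1+\epsilon}$, and $\|u_i-u_i'\|_1\le M_i^{-\epsilon}\|v_i\|_1\to0$. Thus $r(\kappa)u_i'$ is bounded in $L^{1+\epsilon}$ and tends to zero in $L^1$. It therefore tends to zero in $L^{1+\epsilon/2}$. By Lemma \ref{lsmall}(a), $r(\kappa)$ is invertible on the mean zero part of that space. Hence $u_i'-p_1u_i'\to0$, which contradicts $\|u_i\|_1=1$.
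\end{proof}

\begin{proof}[Proof of Theorem \ref{tmult}]
Since $B$ is semisimple, $I=\bigcap\Omega$ satisfies $IBf(B)=0$. By $\sigma$-weak density, $I$ annihilates the ideal of $(1-p_1)\M$ generated by the values of $f$. This ideal is $\sigma$-weakly dense, because every nonzero summand of $(1-p_1)\M$ contains a copy of $M_3(\C)$. Thus $I=0$.

Let $zF(B)\subseteq B$. The ideal $J=\{v\in B:zv\in B\}$ contains $f(B)$, so it lies in no $P\in\Omega$. By the closed graph theorem, the multilinear map $z(1-p_1)f:L^1(H)^5\to B$ is separately continuous. Hence it is bounded, say by $C_0$.

Let $\mathcal K$ be the set of $\rho\in M(H)$ for which there is $\rho'\in M(H)$ with
$$\|\rho'\|\le C_0\quad\text{and}\quad\rho(zv)=\rho'v\quad\text{for all }v\in J.$$
This set is convex, weak$^*$ closed, and invariant under left translations. It contains the values of $f$ on the unit ball of $L^1(H)$. By separate weak$^*$ continuity of convolution, it also contains the values on the unit ball of $M(H)$. Thus it contains every $f_x$, and $r(\kappa)\in\mathcal K$ by \eqref{rk}.

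Let $\rho'$ correspond to $r(\kappa)$. For $u\in B$ and $P\in\Omega$, we have $(z(P)r(\kappa)u-\rho'u)J\subseteq P$. As $P$ is prime, this shows that $z\,r(\kappa)u=\rho'u$. Hence $r(\kappa)B\subseteq J$.

If $p_1=0$, then $r(\kappa)$ is invertible and $J=B$. Let $p_1\ne0$. Since $r(\kappa)$ is invertible on $(1-p_1)L^2(K)$, the subspace $r(\kappa)B$ contains $L^2(K)B$. Hence $J$ is dense in $B$. By Lemma \ref{lineq},
$$\|zv\|_1\le C\sup_x\|f_x(zv)\|_1\le CC_0\|v\|_1\qquad(v\in J).$$
Multiplication by $z$ has closed graph, so $J$ is closed. Again $J=B$.
\end{proof}

\section{Commutativity preserving surjective linear maps}\label{s5}

In this section, algebras are complex. Call $B$ \emph{admissible} if it is a $3$-free semisimple unital Banach algebra, or if $B=(1-p_1)L^1(H)$ with $p_2=0$. In the first case, $\bigcap\Omega$ annihilates $F(B)$, so it is zero by Lemma \ref{lgood}, and $\Gamma(B)=Z(B)$. In the second case, the elements of $\Gamma(B)$ are central measures in $(1-p_1)M(H)$, by Wendel's theorem on multipliers of $L^1(H)$.

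As in \cite{BEPV}, we first solve the problem in primitive quotients and then use $F$ to assemble the coefficients. In that paper, $F(B)$ generates the unit ideal. Here it need not, and the following lemma takes the place of that fact.

\begin{lemma}\label{lglue}
Let $B$ be admissible and $\theta:A\to B$ a linear surjection. Suppose that $c_1,c_2\in\cC$, that $\mu:A\to\cC$ is linear, and that
$$c_1\theta(x)\theta(y)+c_2\theta(y)\theta(x)+\mu(x)\theta(y)+\mu(y)\theta(x)\in B+\cC$$
for all $x,y$. Then $c_1$, $c_2$, and all $\mu(x)$ belong to $\Gamma(B)$.
\end{lemma}

\begin{proof}
Suppose that $B$ is $3$-free. Choose a bilinear map $q:A^2\to B$ that agrees with the displayed expression modulo $\cC$. It satisfies the identity in (F3), so it is congruent to an expression \eqref{qp} with coefficients in $Z(B)$. By (F1) in each $Q_{ml}(B/P)$, these are the given coefficients.

In the group case, let $u,v\in B$ and $w=[u,v]$. Antisymmetrizing gives $(c_1-c_2)[u^2,v]\in B+\cC$, and so $(c_1-c_2)F(u,v)\in B$. Taking $x=y$ with $\theta(y)=u$ and commuting with $v$ gives
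$$(c_1+c_2)[u^2,v]+2\mu(y)w\in B,$$
and so $(c_1+c_2)F(u,v)\in B$. By Theorem \ref{tmult}, $c_1,c_2\in\Gamma(B)$. It follows that $\mu(y)w$ and $\mu(x)w+\mu(y)[\theta(x),v]$ lie in $B$ for all $x$. Multiplying the latter by $w$, we get $\mu(x)w^2\in B$. Thus $\mu(x)F(u,v)=[u,\mu(x)w^2]\in B$, and Theorem \ref{tmult} applies again.
\end{proof}

We also need the fact that a closed ideal $I$ of finite codimension in a $C^*$-algebra or in $L^1(G)$ satisfies $I^2=I$, where $I^2$ is the linear span of products. For $C^*$-algebras this is standard. For $\sigma$-compact $G$, Willis \cite{W} proved that $I$ is the sum of a closed left ideal with a bounded right approximate identity and a closed right ideal with a bounded left approximate identity. Cohen's factorization theorem then gives $I^2=I$. The general case follows, since each integrable function is supported by an open $\sigma$-compact subgroup.

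\begin{theorem}\label{tmain}
Let $A$ be a $C^*$-algebra or the group algebra $L^1(G)$ of a locally compact group. Let $B$ be a $3$-free semisimple unital Banach algebra, or a group algebra $L^1(H)$ such that $VN(H)$ has no central summand of type $I_2$. Then every linear surjection $\theta:A\to B$ satisfying \eqref{weak} is standard, with $\sigma$ and $\tau$ linear and $\sigma$ continuous.
\end{theorem}

\begin{proof}
In the group case, $p_1L^1(H)$ is central. It suffices to treat $(1-p_1)\theta$, and afterwards to add $p_1$ to $\lambda$ and $p_1\theta$ to $\tau$. So assume that $B$ is admissible and nonzero. Extend $\theta$ to $A^\#=A\oplus\C1$ by $\theta(1)=0$. This preserves \eqref{weak}.

\smallskip
\emph{Step 1: primitive quotients.} Fix $P\in\Omega$ and apply Lemma \ref{lcore} to the induced map $\theta_P:A^\#\to Q_{ml}(B/P)$. Denote the resulting data by $c(P),\mu_P,\sigma_P,\eps_P$.

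Suppose that $c(P)=0$. Then $\sigma_P=\mu_P$, and \eqref{c4} holds with $\fb=0$. Hence
$$N=\{x\in A^\#:\theta_P(x)\in\C,\ \mu_P(x)=0,\ \eps_P(x,A^\#)=0\}$$
is a proper Jordan ideal. It contains $x^2-2\mu_P(x)x+2\mu_P(x)^2-\mu_P(x^2)$ for every $x$. Let $N_1\subseteq N$ be the ideal generated by the squares of the elements of $N$, and let $R/N_1$ be the Jacobson radical of $A^\#/N_1$. Each element of $A^\#/N_1$ is annihilated by the square of a monic quadratic polynomial. So $R/N_1$ is nil of bounded index, hence nilpotent by the Nagata--Higman theorem.

Moreover, the primitive quotients of $A^\#/R$ are matrix algebras, and each element of $A^\#/R$ has at most two spectral values. Thus $A^\#/R$ is $\C$, $\C^2$, or $M_2(\C)$, and $R\cap A$ is a closed ideal of codimension at most $4$ in $A$. Being idempotent, it lies in $N_1$. Then $\dim B/P\le5$, contrary to $P\in\Omega$.

Thus $c(P)\ne0$. By \eqref{c1} and \eqref{c3}, $\eps_P(x,y)F(\theta_P(x),u)=0$ for all $u\in B/P$. Restricting $x$ to a line, as in Step 3 of the proof of Theorem \ref{tring}, we get $\eps_P=0$. So $\sigma_P$ is a Jordan homomorphism of $A^\#$ onto the primitive Banach algebra $B/P+\C1$. It is a homomorphism or an antihomomorphism. It is also continuous, by Johnson's theorem on epimorphisms onto semisimple Banach algebras \cite{J}.

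\smallskip
\emph{Step 2: the coefficients.} Put $c=(c(P))_P$, $\mu=(\mu_P)_P$, and $\sigma=c\theta+\mu$. Let $e\in\cC$ be the indicator function of the set of $P$ for which $\sigma_P$ is a homomorphism. Put $c_1=ec$ and $c_2=(1-e)c$. Modulo $\cC$,
$$\theta(xy)=c_1\theta(x)\theta(y)+c_2\theta(y)\theta(x)+\mu(x)\theta(y)+\mu(y)\theta(x).$$
By Lemma \ref{lglue}, $c_1,c_2,\mu(x)\in\Gamma(B)$. In particular, $\sigma$ maps $A$ into $M(B)$.

Let $X=B/Z(B)$, a Banach $\Gamma(B)$-module, and let $D:A\to X$ be the surjection induced by $\theta$. Since all $\sigma_P$ are continuous and all $c(P)$ are nonzero, $\sigma$ and $D$ have closed graphs. So they are continuous.

\smallskip
\emph{Step 3: $c$ is invertible in $\Gamma(B)$.} For $x\in A$, choose a representative $b_x\in B$ of $Dx$ with $\|b_x\|\le2\|Dx\|$. Put $z_x=\sigma(x)-cb_x\in\Gamma(B)$. There is $C$ such that $\|b_x\|,\|z_x\|\le C\|x\|$.

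For $X$-valued expressions, write $\xi\approx\xi'$ if $\xi-\xi'=c_1\eta_1+c_2\eta_2$, where $\eta_1,\eta_2\in X$ remain bounded as the variables range over bounded sets. The bound may depend on the number of factors. Multiplying out $\sigma(x_i)=z_{x_i}+cb_{x_i}$, we obtain
$$\sigma(x_1\cdots x_k)=z_{x_1}\cdots z_{x_k}+cb,\qquad b=\sum_i\Big(\prod_{j\ne i}z_{x_j}\Big)b_{x_i}+c_1b'+c_2b'',$$
with bounded $b',b''\in B$. Since $c$ is invertible in $\cC$, the element $b-b_{x_1\cdots x_k}$ is central. Also, $b_x-b_y-b_{x-y}$ is central. Hence, for $\xi\in X$,
\begin{equation}\label{app}
\begin{gathered}
D(x_1\cdots x_k)\approx\sum_i\Big(\prod_{j\ne i}z_{x_j}\Big)Dx_i,\\
z_{x_1\cdots x_k}\xi\approx z_{x_1}\cdots z_{x_k}\xi,\qquad z_{x-y}\xi\approx(z_x-z_y)\xi.
\end{gathered}
\end{equation}

Suppose that $X\ne c_1X+c_2X$. By duality, there are $\varphi_l\in X^*$ of norm one such that $\|\varphi_l\circ c_1\|+\|\varphi_l\circ c_2\|\to0$.

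Let $\mathcal G$ be the unitary group of $A^\#$ if $A$ is a $C^*$-algebra, and the group of point masses if $A=L^1(G)$. Take $g\in\mathcal G$ and $u,a$ in the unit ball of $A$. Put $x=ga$ and $y=ag^{-1}$, so that $yx=a^2$. By \eqref{app},
$$(n+1)z_{ua^{2n}}D(ga)\approx z_{uy^n}D(x^{n+1}).$$
The right side has norm at most $C^2$. Using the last relation in \eqref{app}, we get
$$|\varphi_l(z_uD(ga))|\le\frac{C^2}{n+1}+C^2\|u-ua^{2n}\|+\delta_{n,l},$$
where $\delta_{n,l}$ is independent of $u,a,g$ and tends to zero as $l\to\infty$.

If $v$ is in the unit ball of $A$, then $va$ lies in the closed absolutely convex hull of $\mathcal Ga$. This follows from the Russo--Dye theorem, or from writing convolution as a Bochner integral. So the estimate holds with $va$ in place of $ga$. Letting $a$ run through a contractive approximate identity gives
$$|\varphi_l(z_uDv)|\le\frac{C^2}{n+1}+\delta_{n,l}.$$
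Thus $\varphi_l(z_uDv)\to0$ uniformly on the unit ball. By \eqref{app}, the same holds for $\varphi_l(D(uv))$. Using the approximate identity again, $\|\varphi_l\circ D\|\to0$. This contradicts the open mapping theorem.

Hence $X=c_1X+c_2X$. Since $c_1c_2=0$, we obtain $X=c_1^2X+c_2^2X=cX$. That is, $c^{-1}B\subseteq B+\cC$. Apply Lemma \ref{lglue} with both quadratic coefficients zero and with $x\mapsto\varphi(x)c^{-1}$ in place of $\mu$, where $\varphi$ is a nonzero linear functional on $A$. It gives $c^{-1}\in\Gamma(B)$.

Finally, $e=c^{-1}c_1\in\Gamma(B)$, and \eqref{std} holds with $\lambda=c^{-1}$ and $\tau=-\lambda\mu$.
\end{proof}

Theorem \ref{tmain} also describes the maps that fall under alternative (a) of Theorem \ref{tring}. The ideal $J=\ker\sigma$ is mapped by $\theta$ into $Z(B)$, and $\theta$ preserves commutativity in both directions exactly when $J$ is central. Indeed, let $J$ be central and $[\theta(x),\theta(y)]=0$. Then $[x,y]\in J$ and $J[A,A]=0$, so $[x,y]$ is a central nilpotent element and is zero. The converse is clear.

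We now show that the assumption on $H$ cannot be weakened.

\begin{theorem}\label{tiff}
For a locally compact group $H$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $VN(H)$ has no central summand of type $I_2$.
\item[\rm(ii)] Every linear map satisfying \eqref{weak} from a $C^*$-algebra or a group algebra onto $L^1(H)$ is standard.
\item[\rm(iii)] Every continuous linear bijection of $L^1(H)$ that preserves commutativity in both directions is standard.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is Theorem \ref{tmain}, and (ii)$\implies$(iii) is trivial.

(iii)$\implies$(i). Suppose that $p_2\ne0$. We first find a nonzero measure in $p_2\M$. If $p_1\ne0$, take an eigenfunction of $\kappa$ in $L^2(K)$ with eigenvalue $1/4$. If $p_1=0$, then $4\kappa$ is a probability measure by \eqref{norm}, and $p_2$ is the projection onto its fixed vectors in $L^2(H)$. These are the vectors fixed by the closed subgroup generated by the support of $\kappa$. That subgroup is therefore compact, and $p_2$ is its Haar measure.

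Consequently, $I=L^1(H)\cap p_2\M$ is a nonzero $*$-ideal. Its $\sigma$-weak closure is a summand of $p_2\M$, so $I$ is not commutative. Hence there is an irreducible representation $\pi:\M\to M_2(\C)$ with $\pi(I)=M_2(\C)$. Choose $a,b\in I$ with $\pi(a)=e_{11}$ and $\pi(b)=e_{22}$. For small $\epsilon>0$,
$$\theta(x)=x+\epsilon a[x,b]b$$
is a continuous linear bijection of $L^1(H)$. It does not change the component of $x$ in $(1-p_2)\M$. In each irreducible representation of $p_2\M$, it induces a unital linear bijection of $M_2(\C)$. Two $2\times2$ matrices commute exactly when they are linearly dependent modulo scalars. So $\theta$ preserves commutativity in both directions.

If $\theta$ were standard, then $\theta([x,y])-d[\theta(x),\theta(y)]$ would always be central, where $d=(2e-1)\lambda^{-1}$. The map induced by $\theta$ under $\pi$ multiplies $e_{12}$ by $1+\epsilon$ and fixes the other matrix units. The pair $e_{11},e_{21}$ then gives $\pi(d)=1$, whereas the pair $e_{12},e_{21}$ gives $\pi(d)=(1+\epsilon)^{-1}$. This is a contradiction.
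\end{proof}

Condition (i) holds if $H$ has no two-dimensional irreducible unitary representation, and for compact groups the converse is also true. For instance, it holds for $SO(3)$ and fails for $SU(2)$. By Section \ref{s4}, it holds for every nonamenable or nonunimodular group. More generally, $VN(H)$ has no finite type $I$ summand unless $H$ has a subgroup of finite index with relatively compact commutator subgroup \cite{T}. Thus Theorem \ref{tmain} also covers, for example, the discrete Heisenberg group, although its group algebra has both $\C$ and $M_2(\C)$ as quotients.

\end{document}
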